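\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lone}[1]{\left\|#1\right\|_{\ell_1}}
\newcommand{\idc}[1]{\mathbf{1}\{#1\}}

\title{An Elementary Proof of the Lower Bound for\\ $k$-Mer-Based Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In trace reconstruction, an unknown string $\bx\in\{0,1\}^n$ is sent repeatedly through a channel that deletes each bit with probability $p$, and $\bx$ must be recovered from the outputs. A $k$-mer-based algorithm sees only an estimate of the $k$-mer density map, which records where each word of length $k$ occurs in $\bx$, blurred by the channel. Cheng, Grigorescu, Li, Sudan and Zhu proved that for $k\le n^{1/5}$ there are two distinct strings whose density maps are $\exp(-\Omega(n^{1/5}\sqrt{\log n}))$-close. Their proof relies on Chebyshev expansions, Bernstein ellipses and Hadamard's three circles theorem.

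We give a self-contained proof, about a page long, that needs none of these tools. We apply the pigeonhole principle to Taylor coefficients at $1$, sum the exponential series, and complete a square. With a different choice of one parameter, the same proof improves $\sqrt{\log n}$ to $\log^{2/3}n$ and gives a bound for every $k$.
\end{abstract}

\section{Introduction}

A \emph{trace} of a string $\bx\in\{0,1\}^n$ is what remains after each bit of $\bx$ is deleted independently with probability $p$. The trace reconstruction problem \cite{BKKM04} asks how many independent traces are needed to determine $\bx$. We study the worst-case version. Throughout, $p\in(0,1)$ and $q=1-p$, strings are indexed from $0$, and $\log$ is to base $2$. Constants hidden in asymptotic notation may depend on $p$ only.

\paragraph{Algorithms based on $k$-mer statistics}
Mean-based algorithms use only the average value of each position of the trace. For them, $\exp(\Theta(n^{1/3}))$ traces are necessary and sufficient \cite{DOS19,NP17}. A natural way to get more information is to replace single bits by \emph{$k$-mers}, that is, by words of $k$ consecutive bits. Write $\bx[j:j+k-1]$ for the $k$-mer of $\bx$ that starts at position $j$.

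\begin{definition}[\cite{MS22}]\label{def:map}
The \emph{$k$-mer density map} of $\bx\in\{0,1\}^n$ is the vector $K_{\bx}$ with entries
\[
K_{w,\bx}[\ell]=\sum_{j=0}^{n-k}\binom{j}{\ell}p^{j-\ell}q^{\ell}\cdot\idc{\bx[j:j+k-1]=w},
\qquad w\in\{0,1\}^k,\quad 0\le \ell<n.
\]
\end{definition}

Following \cite{CGLSZ23}, a \emph{$k$-mer-based algorithm} with accuracy $\eps\in(0,1]$ is handed an arbitrary vector within $\ell_1$-distance $\eps$ of $K_{\bx}$ and must output $\bx$. Its \emph{cost} is $2^k/\eps$. This cost reflects the estimator of Mazooji and Shomorony \cite{MS22}, which for $p<1/2$ produces such a vector from $\mathrm{poly}(n,2^k,1/\eps)$ traces. A correct algorithm must have $\eps<\lone{K_{\bx}-K_{\by}}$ for all $\bx\ne\by$, since otherwise $K_{\bx}$ is a legal input for both strings. So the question is how close two density maps can be.

Cheng, Grigorescu, Li, Sudan and Zhu \cite{CGLSZ23} answered it up to logarithmic factors in the exponent. They deduced from the work of Chase \cite{Cha21} that for $k=2n^{1/5}$ the distance is always at least $\exp(-O(n^{1/5}\log^5n))$. Their main theorem is a nearly matching bound in the other direction.

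\subsection{Our Contributions}

\paragraph{A short proof of the lower bound}
We give a new proof of that theorem, at full strength.

\begin{theorem}[{\cite[Theorem 2]{CGLSZ23}}]\label{thm:main}
For all sufficiently large $n$ and every $k\le n^{1/5}$, some pair of distinct strings $\bx,\by\in\{0,1\}^n$ has $k$-mer density maps satisfying
\[
\lone{K_{\bx}-K_{\by}}\le\exp\bigl(-\Omega(n^{1/5}\sqrt{\log n})\bigr).
\]
\end{theorem}

The proof quotes no earlier result. The only fact about complex polynomials that it needs is that each coefficient is bounded by the maximum modulus on the unit circle. The assumption $p>0$, which is implicit in \cite{CGLSZ23}, is necessary: at $p=0$ the density maps are distinct $0/1$ vectors.

\paragraph{A bound for every $k$}
The proof has a free parameter, and optimizing it gives a stronger statement.

\begin{theorem}\label{thm:general}
Let $p\in(0,1)$ and let $2\le s\le n$ be integers. There are distinct $\bx,\by\in\{0,1\}^n$ whose $k$-mer density maps satisfy, for every $k\le s$,
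\[
\lone{K_{\bx}-K_{\by}}\le n^3\cdot 2^{-E/10},
\qquad\text{where }E=(pn)^{1/3}\left(\frac{\log s}{s}\right)^{2/3}.
\]
\end{theorem}

\begin{corollary}\label{cor:cost}
Fix $p\in(0,1)$.
\begin{enumerate}
\item Theorem~\ref{thm:main} holds for all $k\le 2n^{1/5}$ with the bound $\exp(-\Omega(n^{1/5}\log^{2/3}n))$.
\item With no restriction on $k$, every $k$-mer-based algorithm has cost $\exp(\Omega(n^{1/5}\log^{2/5}n))$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $k=1$, the vector $(qK_{1,\bx}[\ell])_\ell$ is the mean of the zero-padded trace. Hence the case $s=2$ of Theorem~\ref{thm:general} also reproves the $\exp(\Omega(n^{1/3}))$ lower bound for mean-based algorithms \cite{DOS19,NP17}.
\end{remark}

\subsection{Overview of the techniques}

\paragraph{What we take from earlier work}
As in \cite{DOS19,NP17}, we encode the statistics as polynomials in $u=p+qz$, and we begin both strings with a long run of zeros. This multiplies the relevant polynomials by a high power of $u$, which on the circle $|z|=1$ decays like a Gaussian in $|u-1|$. As in \cite{CGLSZ23}, we use strings whose ones are far apart, so that all $k$-mers are governed by a single polynomial, and we apply the pigeonhole principle to the first few coefficients of an expansion of that polynomial. The observation that the number of such strings yields the factor $\sqrt{\log n}$ is also theirs.

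\paragraph{What is different}
The expansion in \cite{CGLSZ23} is in the Chebyshev basis of a short real interval. The tail is controlled by continuation to a Bernstein ellipse, and the pigeonhole principle gives two polynomials that are close on the interval. The three circles theorem carries this closeness to an ellipse, and the maximum modulus principle carries it to a short arc. The rest of the circle is handled separately.

We expand in powers of $u-1$. For a $0/1$ polynomial of degree less than $L$, the $r$th coefficient is a sum of binomial coefficients and lies between $0$ and $L^{r+1}/r!$. If two such polynomials have their first $d$ coefficients equal up to a $2^{-d}$ fraction of this range, then they differ by at most $2^{-d}Le^{2L|u-1|}$ \emph{at every complex $u$}. There is thus nothing to carry from one region to another. The Gaussian factor from the zeros absorbs the exponential growth on the whole circle at once, at a price of $\exp(O(L^2/n))$. For $L\approx n^{3/5}$ this price is $\exp(O(n^{1/5}))$, while there are enough strings to take $d\approx n^{1/5}\sqrt{\log n}$.

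\subsection{Related work}

Two shorter arguments for bounds like Theorem~\ref{thm:main} are known, and both give a smaller exponent. A remark in \cite{CGLSZ23}, credited there to a reviewer, obtains $\exp(-\Omega(n^{1/5}))$ by quoting a theorem of Borwein and Erd\'elyi \cite{BE97} on $\{-1,0,1\}$-polynomials that are small on an arc. Chen, De, Lee and Servedio \cite{CDLS24} adapt the argument of \cite{DOS19} to sparse strings. They treat the more general model of local statistical queries, which we do not consider, with locality and exponent both of order $n^{1/5}/\log^{2/5}n$. The mean-based lower bounds \cite{DOS19,NP17} themselves rest on the results of \cite{BE97,BEK99}.

Using the pigeonhole principle to match derivatives at $1$ \emph{exactly} is classical. It is the standard way to produce solutions of the Prouhet--Tarry--Escott problem, or $\{-1,0,1\}$-polynomials with a zero of high order at $1$; see \cite{BP32,BEK99}. Our counting lemma is an approximate form of that argument. Exact matching would use $2^{\Theta(d^2\log L)}$ pigeonholes in place of our $2^{d^2}$, and would lose the factor $\sqrt{\log n}$. Comparing smoothed distributions through their first few moments is also a familiar method in statistics \cite{WY20}.

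For unrestricted algorithms, Burudgunte, Valiant and Wang \cite{BVW26} recently showed that quasipolynomially many traces suffice, using statistics of bits that need not be consecutive. Theorem~\ref{thm:main} and Corollary~\ref{cor:cost} show that $k$-mer-based algorithms cannot match this.

\subsection{Organization}
Section~\ref{sec:lb} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:general} derives Theorem~\ref{thm:general} and Corollary~\ref{cor:cost} from the same estimate.

\section{The lower bound: Proof of Theorem~\ref{thm:main}}\label{sec:lb}

All of our results follow from one explicit estimate.

\begin{lemma}\label{lem:main}
Let $s\ge2$ and $m\ge1$ be integers with $8sm\le n$. There are distinct $\bx,\by\in\{0,1\}^n$ whose $k$-mer density maps satisfy, for every $k\le s$,
\[
\lone{K_{\bx}-K_{\by}}\le n^3\cdot2^{-\sqrt{m\log s}}\cdot\exp\left(\frac{16s^2m^2}{pn}\right).
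\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:main}]
Take $s=\lceil n^{1/5}\rceil$ and $m=\lceil n^{2/5}\rceil$, so that $8sm\le n$ for large $n$. Then $\sqrt{m\log s}\ge n^{1/5}\sqrt{(\log n)/5}$, while the other two factors contribute only $\exp(O(n^{1/5}))$.
\end{proof}

The two strings come from the following counting lemma, proved in Section~\ref{sec:count}. For a finite set $A$ of nonnegative integers, write $g_A(u)=\sum_{a\in A}u^a$.

\begin{lemma}\label{lem:count}
Let $L\ge1$ and $d\ge0$ be integers, and let $\cF$ be a family of more than $2^{d^2}$ subsets of $\{0,\dots,L-1\}$. There are distinct $A,B\in\cF$ such that
\[
|g_A(u)-g_B(u)|\le 2^{-d}L\,e^{2L|u-1|}\qquad\text{for all }u\in\mathbb{C}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main} using Lemma~\ref{lem:count}]
\textbf{Step 1: the strings.}
Put $L=2sm\le n/4$ and $N=n-L$. Let $\cF$ consist of the $s^m$ sets $\{a_0,\dots,a_{m-1}\}$ with $2sh\le a_h<2sh+s$ for each $h$. Let $d=\lceil\sqrt{m\log s}\,\rceil-1$, so that $2^{d^2}<s^m$, and take $A,B\in\cF$ from Lemma~\ref{lem:count}. Let $\bx$ have its ones at the positions $N+a$ with $a\in A$, and let $\by$ have its ones at the positions $N+b$ with $b\in B$. In each string the ones are more than $s$ apart and lie between positions $N$ and $n-s-1$. Note also that $N-s\ge n/2$.

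\medskip\noindent\textbf{Step 2: reduction to one polynomial.}
Fix $k\le s$ and write $u=p+qz$. For $w\in\{0,1\}^k$, Definition~\ref{def:map} and the binomial theorem give
\[
D_w(z):=\sum_{\ell=0}^{n-1}\bigl(K_{w,\bx}[\ell]-K_{w,\by}[\ell]\bigr)z^\ell
=\sum_{j=0}^{n-k}\bigl(\idc{\bx[j:j+k-1]=w}-\idc{\by[j:j+k-1]=w}\bigr)u^j.
\]
No $k$-mer of $\bx$ or $\by$ contains two ones, so $D_w=0$ unless $w=0^k$ or $w=\be_t$ for some $0\le t<k$, where $\be_t$ has a single one, at position $t$. The word $\be_t$ occurs in $\bx$ exactly at the positions $j=N+a-t$ with $a\in A$, all of which lie in $[0,n-k]$, and likewise for $\by$. Therefore
\[
D_{\be_t}(z)=u^{N-t}\bigl(g_A(u)-g_B(u)\bigr).
\]
Exactly one $k$-mer starts at each position $j$, so $\sum_wD_w=0$, that is, $D_{0^k}=-\sum_tD_{\be_t}$. Thus $w=0^k$ contributes no more to $\lone{K_{\bx}-K_{\by}}$ than the $k$ words $\be_t$ together. Finally, the $n$ coefficients of $D_{\be_t}$ are the averages of $D_{\be_t}(z)z^{-\ell}$ over the circle $|z|=1$. Hence
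\begin{equation}\label{eq:reduce}
\lone{K_{\bx}-K_{\by}}\le 2kn\cdot\max_{0\le t<k}\ \max_{|z|=1}|D_{\be_t}(z)|.
\end{equation}

\medskip\noindent\textbf{Step 3: the bound on the circle.}
Let $|z|=1$ and put $\delta=|u-1|=q|z-1|$. Then
\[
|u|^2=1-pq|z-1|^2\le1-p\delta^2\le e^{-p\delta^2}.
\]
Since $N-t\ge n/2$, it follows that $|u|^{N-t}\le e^{-pn\delta^2/4}$. By the choice of $A$ and $B$, and by completing the square in $\delta$,
\[
|D_{\be_t}(z)|\le2^{-d}L\exp\left(2L\delta-\frac{pn\delta^2}{4}\right)\le2^{-d}L\exp\left(\frac{4L^2}{pn}\right).
\]
Substituting this into \eqref{eq:reduce} proves the lemma, because $2^{-d}\le2\cdot2^{-\sqrt{m\log s}}$, $4kLn\le n^3$ and $4L^2=16s^2m^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}: Counting Taylor Coefficients}\label{sec:count}

\begin{proof}
Expanding $u^a=(1+(u-1))^a$ gives
\[
g_A(u)=\sum_{r\ge0}M_r(A)\,(u-1)^r,
\qquad\text{where}\quad 0\le M_r(A):=\sum_{a\in A}\binom ar\le\frac{L^{r+1}}{r!}.
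\]
For each $0\le r<d$, cut the range $[0,L^{r+1}/r!]$ into $2^d$ intervals of equal length. This sorts the vectors $(M_0(A),\dots,M_{d-1}(A))$ into $2^{d^2}$ boxes, so two distinct sets $A,B\in\cF$ share a box. For these sets,
\[
|M_r(A)-M_r(B)|\le2^{r-d}\cdot\frac{L^{r+1}}{r!}\qquad\text{for every }r\ge0.
\]
Indeed, for $r<d$ this holds because they share a box, and for $r\ge d$ it holds because $2^{r-d}\ge1$. Summing over $r$,
\[
|g_A(u)-g_B(u)|\le2^{-d}L\sum_{r\ge0}\frac{(2L|u-1|)^r}{r!}=2^{-d}L\,e^{2L|u-1|}.\qedhere
\]
\end{proof}

\section{A bound for every $k$: Proof of Theorem~\ref{thm:general}}\label{sec:general}

It remains to choose $m$ so as to balance the two exponents in Lemma~\ref{lem:main}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $m=\lfloor E^2/(32\log s)\rfloor$. If $m=0$, then $E<\sqrt{32\log s}\le6\log n$, so the claimed bound is at least $n^2\ge2n$. Any two distinct strings then work, since $\lone{K_{\bx}}=n-k+1\le n$ for every $\bx$.

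If $m\ge1$, then $E^2/(64\log s)\le m\le E^2/(32\log s)$. Using $E^3=pn(\log s)^2/s^2$, we get
\[
8sm\le\frac14(pn)^{2/3}\left(\frac{\log s}{s}\right)^{1/3}\le n,
\qquad
\sqrt{m\log s}\ge\frac E8,
\qquad
\frac{16s^2m^2}{pn}\le\frac{E}{64}.
\]
So Lemma~\ref{lem:main} applies. As $e^{1/64}\le2^{1/40}$, it gives the bound $n^3\cdot2^{-E/8+E/40}=n^3\cdot2^{-E/10}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
For the first item, apply Theorem~\ref{thm:general} with $s=\lceil2n^{1/5}\rceil$, for which $E=\Theta(n^{1/5}\log^{2/3}n)$. For the second, take $s=\lceil n^{1/5}\log^{2/5}n\rceil$, for which $E=\Theta(n^{1/5}\log^{2/5}n)$. If $k>s$, the cost is at least $2^k>2^s$. If $k\le s$, a correct algorithm needs $\eps<n^3\cdot2^{-E/10}$, so its cost is at least $2^{E/10}/n^3$.
\end{proof}

\begin{thebibliography}{CGL+23}

\bibitem[BE97]{BE97}
P.~Borwein and T.~Erd\'elyi.
Littlewood-type problems on subarcs of the unit circle.
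\emph{Indiana Univ. Math. J.}, 46:1323--1346, 1997.

\bibitem[BEK99]{BEK99}
P.~Borwein, T.~Erd\'elyi, and G.~K\'os.
Littlewood-type problems on $[0,1]$.
\emph{Proc. London Math. Soc. (3)}, 79(1):22--46, 1999.

\bibitem[BKKM04]{BKKM04}
T.~Batu, S.~Kannan, S.~Khanna, and A.~McGregor.
Reconstructing strings from random traces.
In \emph{SODA}, 2004.

\bibitem[BP32]{BP32}
A.~Bloch and G.~P\'olya.
On the roots of certain algebraic equations.
\emph{Proc. London Math. Soc. (2)}, 33:102--114, 1932.

\bibitem[BVW26]{BVW26}
A.~Burudgunte, P.~Valiant, and H.~Wang.
Quasipolynomial trace reconstruction.
arXiv:2607.04073, 2026.

\bibitem[CDLS24]{CDLS24}
X.~Chen, A.~De, C.~H. Lee, and R.~A. Servedio.
Trace reconstruction from local statistical queries.
arXiv:2407.11177, 2024.

\bibitem[CGL+23]{CGLSZ23}
K.~Cheng, E.~Grigorescu, X.~Li, M.~Sudan, and M.~Zhu.
On $k$-mer-based and maximum likelihood estimation algorithms for trace reconstruction.
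arXiv:2308.14993, 2023.

\bibitem[Cha21]{Cha21}
Z.~Chase.
Separating words and trace reconstruction.
In \emph{STOC}, 2021.

\bibitem[DOS19]{DOS19}
A.~De, R.~O'Donnell, and R.~A. Servedio.
Optimal mean-based algorithms for trace reconstruction.
\emph{Ann. Appl. Probab.}, 29(2):851--874, 2019.

\bibitem[MS22]{MS22}
K.~Mazooji and I.~Shomorony.
Substring density estimation from traces.
arXiv:2210.10917, 2022.

\bibitem[NP17]{NP17}
F.~Nazarov and Y.~Peres.
Trace reconstruction with $\exp(O(n^{1/3}))$ samples.
In \emph{STOC}, 2017.

\bibitem[WY20]{WY20}
Y.~Wu and P.~Yang.
Polynomial methods in statistical inference: theory and practice.
\emph{Found. Trends Commun. Inf. Theory}, 17(4), 2020.

\end{thebibliography}

\end{document}
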